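# A short proof of the theorem of friends for Markov additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Trottner and Watson characterised the pairs of Markov additive subordinators whose exponents form a Wiener–Hopf factorisation, extending Vigon's theorem of friends. We give a short, self-contained proof of their theorem in full generality. The idea is to compose the two generators on bounded smooth functions and to test the result on exponentials, smooth steps and shrinking bumps. The proof also shows that their main compatibility condition can be replaced by one numerical equation and one numerical inequality for each pair of phases.

## 1. The theorem, earlier proofs, and what is new

### 1.1 Setting

Fix $n\ge1$ and a probability vector $\pi\in(0,1]^n$. For an $n\times n$ matrix $M$ of numbers or measures, put
$$M^\sharp=\operatorname{diag}(\pi)^{-1}M^\top\operatorname{diag}(\pi),\qquad\text{that is,}\qquad M^\sharp_{ij}=\frac{\pi_j}{\pi_i}M_{ji}.$$
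This involution reverses products and fixes diagonal matrices. Inequalities and monotonicity are entrywise and weak.

We write $\mu(f)=\int f\,d\mu$ and $\overline\mu(x)=\mu(x,\infty)$. The image of $\mu\otimes\nu$ under $(y,z)\mapsto y-z$ is denoted by $\mu\ominus\nu$, so that $(\mu\ominus\nu)(f)=\mu(\nu*f)$.

A possibly killed Markov additive process (MAP) with $n$ phases is specified by a Lévy process and a killing rate $\dagger_i$ in each phase, a generator matrix $(q_{ij})$, and the laws $F_{ij}$ of the jumps at phase changes [1, §XI.2]. As usual, $F_{ij}=\delta_0$ when $q_{ij}=0$. Writing $\Pi_{ij}=q_{ij}F_{ij}$ for $i\ne j$, this says that $\Psi:\mathbb R\to\mathbb C^{n\times n}$ is a *MAP exponent* exactly when the following hold.

* **(M1)** For each $i$ there are real $c_i,a_i,\sigma_i$ and a positive measure $\Pi_{ii}$ on $\mathbb R\setminus\{0\}$ integrating $1\wedge x^2$ such that
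$$\Psi_{ii}(\theta)=c_i+\mathrm i a_i\theta-\tfrac12\sigma_i^2\theta^2+\int\big(e^{\mathrm i\theta x}-1-\mathrm i\theta\sin x\big)\,\Pi_{ii}(dx).$$
* **(M2)** For $i\ne j$, $\Psi_{ij}(\theta)=\int e^{\mathrm i\theta x}\,\Pi_{ij}(dx)$ for a finite positive measure $\Pi_{ij}$ on $\mathbb R$.
* **(M3)** $\Psi(0)\mathbf 1\le0$. (The vector of killing rates is $-\Psi(0)\mathbf 1$.)

The matrix $\Pi$ is the *Lévy measure matrix*.

Throughout, two MAP subordinators are given. Their exponents are
$$\Psi^\pm(\theta)=\Psi^\pm(0)+\mathrm i\theta D^\pm+\int_{[0,\infty)}(e^{\mathrm i\theta y}-1)\,\Pi^\pm(dy).$$
Here $D^\pm=\operatorname{diag}(d_i^\pm)\ge0$, the entries of $\Pi^\pm$ live on $[0,\infty)$ and integrate $1\wedge y$, and $\Pi_{ij}^\pm$ has total mass $\Psi^\pm_{ij}(0)$ for $i\ne j$. From now on,
$$\Psi(\theta):=-\Psi^-(-\theta)^\sharp\,\Psi^+(\theta),\qquad N:=(\Pi^-)^\sharp .$$
The subordinators are **$\pi$-friends** if $\Psi$ is a MAP exponent and $\pi^\top\Psi(0)\le0$. The MAP with exponent $\Psi$ is then called the *bonding MAP*.

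Let $\chi_i^\pm=d_i^\pm\delta_0+\overline{\Pi}{}^\pm_{ii}(x)\mathbf 1_{\{x>0\}}\,dx$. For $i\ne j$ put
$$\vartheta_{ij}=\Pi^+_{ij}\ominus\chi_i^--\chi_j^+\ominus N_{ij},$$
$$\rho_{ij}=-\Psi^-_{ii}(0)\,\Pi^+_{ij}-\Psi^+_{jj}(0)\,(\delta_0\ominus N_{ij})-\sum_{k\ne i,j}\Pi^+_{kj}\ominus N_{ik}.$$
Each $\chi_i^\pm$ is a finite measure plus a measure with bounded density, and hence so are both terms of $\vartheta_{ij}$. The signed measure $\rho_{ij}$ is finite.

The subordinators are **$\pi$-compatible** if the following hold.

* **(C1)** For all $i,j$ and both signs: if $d_i^\mp>0$, then $\Pi^\pm_{ij}$ has a càdlàg density on $(0,\infty)$. For $i=j$, this density is the tail $\overline\eta$ of a signed measure $\eta$ on $(0,\infty)$.
* **(C2)** For $i\ne j$ there is a finite signed measure $\nu_{ij}$ with
$$\nu_{ij}(\mathbb R)=0,\qquad \vartheta_{ij}(dx)=\nu_{ij}(-\infty,x]\,dx,\qquad \nu_{ij}(\{0\})\le\rho_{ij}(\{0\}).$$
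* **(C3)** $\Psi(0)\mathbf 1\le0$ and $\pi^\top\Psi(0)\le0$.

This is Definition 3.7 of [6], written using $\Psi^\pm_{ii}(0)=q^\pm_{ii}-\dagger_i^\pm$. For $n=1$, (C1) is Vigon's compatibility condition. A signed measure on $(0,\infty)$ is understood to have finite total variation on each $(a,\infty)$, $a>0$. Like a Lévy measure, it may be infinite near $0$.

Finally, let $\partial\Pi^\pm$ be the density of the absolutely continuous part of $\Pi^\pm$. For $x>0$ define
$$\Upsilon(x)=\int_{(x,\infty)}\big(\overline\Pi{}^-(y-x)-\Psi^-(0)\big)^\sharp\,\Pi^+(dy)+D^-\partial\Pi^+(x),$$
$$\Upsilon(-x)=\int_{(x,\infty)}N(dy)\,\big(\overline\Pi{}^+(y-x)-\Psi^+(0)\big)+\big(D^+\partial\Pi^-(x)\big)^\sharp ,$$
and consider the condition

* **(Mon)** $\Upsilon$ is a.e. equal to a function that is decreasing on $(0,\infty)$ and increasing on $(-\infty,0)$.

**Theorem 1** (Döring, Trottner and Watson [6, Theorem 1.4]). *Two MAP subordinators are $\pi$-friends if and only if they are $\pi$-compatible and (Mon) holds. In that case the Lévy measure matrix $\Pi$ of the bonding MAP satisfies the équations amicales*
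$$\Pi(x,\infty)=\Upsilon(x),\qquad \Pi(-\infty,-x)=\Upsilon(-x)\qquad\text{for a.e. }x>0. \tag{1}$$

### 1.2 Earlier proofs

The case $n=1$, and the idea of reading the factorisation as a convolution identity, are due to Vigon [11, 12]. A textbook account is in [8, §6.6], and the scalar form of (1) is also proved in [4, Theorem 16]. A direct proof that two Lévy subordinators with decreasing Lévy densities are friends, under second moment assumptions, is in [9, Theorem 4.4]. My description of these sources follows [6].

The only proof of Theorem 1 that I know of is the one in [6, §3]. It uses Vigon's calculus of tempered distributions [12]. It takes primitives, removes the integration constants by separate estimates, and obtains càdlàg densities by a further regularity argument. Two essential steps are referred to Vigon's thesis:

1. The density in (C1) is the tail of a signed measure. This is [6, Proposition 3.6], whose proof is omitted as being almost identical to that of [11, Théorème 6.4.1].
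2. The product of two compatible scalar exponents has a Lévy–Khintchine form with a signed Lévy measure. This is quoted in the proof of [6, Theorem 3.11].

### 1.3 What is new

We prove Theorem 1 without using any result of [6], [11] or [12], and without distribution theory. The tools are Fubini's theorem, the convergence theorems of integration, Fourier inversion for test functions, and one geometric series. There are three simplifications.

* **Tails are computed directly.** Our test functions include constants and smooth steps, so no integration constants arise.
* **Step 2 above is not needed.** We prove positivity away from $0$ first. The integrability of $x^2$ at $0$ is then Fatou's lemma.
* **One identity gives all of (C1).** Equation (7) yields absolute continuity, the càdlàg property and Step 1 at once, on and off the diagonal.

The same proof gives a simpler criterion, in which no auxiliary measure has to be found.

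**Theorem 2.** *Two MAP subordinators are $\pi$-friends if and only if (Mon), (C3) and the following conditions hold.*

* **(C1°)** *$D^-\Pi^+$ and $D^+\Pi^-$ are absolutely continuous on $(0,\infty)$.*
* **(C2°)** *For $i\ne j$, with limits taken for the monotone version of $\Upsilon$,*
$$\pi_i\,d_i^-\,\Pi^+_{ij}(\{0\})=\pi_j\,d_j^+\,\Pi^-_{ji}(\{0\}),\qquad \Upsilon_{ij}(0-)+\Upsilon_{ij}(0+)\le\Psi_{ij}(0).$$

The equation in (C2°) appears as a necessary condition in [6, Corollary 3.5 and Remark 3.8]. The new point is that this short list is sufficient.

The individual devices are classical. The functionals of §2 are instances of Schwartz's integrable distributions [10]. Cutting off at the origin to obtain a Lévy–Khintchine form is in the tradition of Hunt [7] and Courrège [3]. The geometric series is a truncated form of the series for the potential density of a subordinator with drift [2, 5].

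## 2. Composing the generators

Let $\mathcal B$ be the space of smooth functions $\mathbb R\to\mathbb C$ that are bounded and have bounded derivatives of every order. It contains $e_\theta(x)=e^{\mathrm i\theta x}$. A *functional of order $m$* is a map
$$S(f)=\mu_0(f)+\mu_1(f')+\dots+\mu_m(f^{(m)}),\qquad f\in\mathcal B,$$
where the $\mu_k$ are finite real signed measures. We call $\mu_m(\{0\})$ its *top atom*.

Fix $\kappa\in C_c^\infty(\mathbb R)$ with $0\le\kappa\le1$ and $\kappa=1$ near $0$, and put $\kappa_\varepsilon(x)=\kappa(x/\varepsilon)$.

**Lemma 3.** *Let $S$ be a functional of order $m$.*

(a) *$S$ is determined by its values on $C_c^\infty(\mathbb R)$, and also by the values $S(e_\theta)$, $\theta\in\mathbb R$.*

(b) *If $g\in\mathcal B$ and $g^{(k)}(0)=0$ for all $k<m$, then $S(g\kappa_\varepsilon)\to\mu_m(\{0\})\,g^{(m)}(0)$ as $\varepsilon\downarrow0$.*

*Proof.* (a) By dominated convergence, $S(f\kappa_R)\to S(f)$ as $R\to\infty$. If $f\in C_c^\infty(\mathbb R)$, then $f=\int u(\theta)e_\theta\,d\theta$ with $u$ rapidly decreasing, and Fubini gives $S(f)=\int u(\theta)S(e_\theta)\,d\theta$.

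(b) By Taylor's formula and the Leibniz rule, $(g\kappa_\varepsilon)^{(k)}=O(\varepsilon^{m-k})$ uniformly, for $k\le m$. So the terms with $k<m$ tend to $0$, while $(g\kappa_\varepsilon)^{(m)}$ tends boundedly and pointwise to $g^{(m)}(0)\mathbf 1_{\{0\}}$. ∎

The generators of the two subordinators, evaluated at $0$, are
$$A^\pm(f)=\Psi^\pm(0)f(0)+D^\pm f'(0)+\int\big(f(y)-f(0)\big)\,\Pi^\pm(dy).$$
Off the diagonal, $A^\pm_{ij}=\Pi^\pm_{ij}$. On the diagonal, choose any $r>0$ and write $f(y)-f(0)=\int_0^yf'$ for $y\le r$. This gives
$$A^\pm(f)=\beta^\pm(f)+\gamma^\pm(f').$$
Here $\beta^\pm$ is a matrix of finite signed measures on $[0,\infty)$ that agrees with $\Pi^\pm$ off the diagonal, and $\gamma^\pm$ is diagonal with entries
$$\gamma_i^\pm=d_i^\pm\delta_0+\Pi^\pm_{ii}(x,r]\,\mathbf 1_{\{0<x<r\}}\,dx .$$
The second summand has mass $\int_{(0,r]}y\,\Pi^\pm_{ii}(dy)$, which is finite and tends to $0$ as $r\downarrow0$.

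Put $\alpha=(\beta^-)^\sharp$. For $f\in\mathcal B$ define
$$Gf(y)=-\big[A^-\big(f(y-\cdot)\big)\big]^\sharp=(\gamma^-*f')(y)-(\alpha*f)(y). \tag{2}$$
The entries of $Gf$ lie in $\mathcal B$, so we may set
$$T_{ij}(f)=\sum_kA^+_{kj}\big((Gf)_{ik}\big).$$
Neither $G$ nor $T$ depends on $r$. Since $Ge_\theta=-\Psi^-(-\theta)^\sharp e_\theta$, we have
$$T(e_\theta)=\Psi(\theta).$$

Expanding the definition gives
$$T_{ij}(f)=-\sum_k(\beta^+_{kj}\ominus\alpha_{ik})(f)+\big(\beta^+_{ij}\ominus\gamma_i^--\gamma_j^+\ominus\alpha_{ij}\big)(f')+\mathbf 1_{\{i=j\}}(\gamma_i^+\ominus\gamma_i^-)(f''). \tag{3}$$
The measures $\gamma_i^\pm$ have no atoms outside $0$. Hence $T_{ii}$ has order $2$ with top atom $d_i^+d_i^-$, and for $i\ne j$, $T_{ij}$ has order $1$ with top atom
$$b_{ij}=d_i^-\,\Pi^+_{ij}(\{0\})-d_j^+\,N_{ij}(\{0\}). \tag{4}$$

**Symmetry.** Exchanging the two subordinators replaces $\Psi(\theta)$ by $\Psi(-\theta)^\sharp$ and $\Upsilon(x)$ by $\Upsilon(-x)^\sharp$. By Lemma 3(a), it replaces $T(f)$ by $T(f(-\,\cdot))^\sharp$. Statements about $(-\infty,0)$ therefore follow from the corresponding statements about $(0,\infty)$.

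The proof is organised around one property, positivity of $T$ away from the origin:

* **(P)** There is a matrix $\Lambda$ of positive measures on $\mathbb R\setminus\{0\}$, finite outside each neighbourhood of $0$, such that $T(f)=\Lambda(f)$ for every $f\in\mathcal B$ vanishing near $0$.

## 3. Away from the origin

**Lemma 4.**

(a) *(C1°) and (Mon) together imply (P).*

(b) *(P) implies (C1), and also (1) with $\Lambda$ in place of $\Pi$. In particular it implies (Mon).*

*Proof.* By symmetry we work on $(0,\infty)$. Let $\mathcal B_+$ consist of those $f\in\mathcal B$ that vanish on $(-\infty,a]$ for some $a>0$. Differentiation and convolution with a finite signed measure on $[0,\infty)$ preserve $\mathcal B_+$. So for $f\in\mathcal B_+$, the function $Gf$ vanishes near $0$ by (2), and
$$T(f)=\int Gf(y)\,\Pi^+(dy). \tag{5}$$

Call $f$ a *step* if $f(y)=\int_{-\infty}^y\varphi$ with $\varphi\in C_c^\infty(0,\infty)$. Steps belong to $\mathcal B_+$. For a step, $f(y)-f(y-z)=\int_{y-z}^y\varphi$, so the definition of $A^-$ gives
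$$Gf(y)=D^-\varphi(y)+\int_0^y\varphi(x)\big(\overline\Pi{}^-(y-x)-\Psi^-(0)\big)^\sharp\,dx,\qquad y\ge0 .$$
With absolute values inside, this integral is bounded in $y$ and vanishes for small $y$, because $\overline\Pi{}^-$ is integrable on $(0,1)$ and bounded on $[1,\infty)$. Thus $\Upsilon$ is locally integrable on $(0,\infty)$, and Fubini applies in (5). Whenever (C1°) holds, we obtain
$$T(f)=\int_0^\infty f'(x)\,\Upsilon(x)\,dx\qquad\text{for every step }f. \tag{6}$$

(a) Take the decreasing, right-continuous version of $\Upsilon$ on $(0,\infty)$. Choose a step $f$ with $\varphi\ge0$ and $\int\varphi=1$, apply (6) to $f(\cdot-t)$, and let $t\to\infty$. The left side tends to $0$ by dominated convergence in (3), and the right side tends to $\Upsilon(\infty)$. So $\Upsilon(\infty)=0$, and $\Upsilon=\overline\Lambda$ for a matrix $\Lambda$ of positive measures on $(0,\infty)$.

By (6) and Fubini, $T(f)=\Lambda(f)$ for all steps, and in particular for all $f\in C_c^\infty(0,\infty)$. Define $\Lambda$ on $(-\infty,0)$ symmetrically. Then $T=\Lambda$ on $C_c^\infty(\mathbb R\setminus\{0\})$. For $f\in\mathcal B$ vanishing near $0$, apply this to $f\kappa_R$ and let $R\to\infty$. This proves (P).

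(b) Fix $i,j$ and suppose that $d:=d_i^->0$. Choose $r$ so small that $s=\gamma_i^--d\delta_0$ has mass less than $d$. Then
$$w=\sum_{m\ge0}(-1)^m d^{-m-1}s^{*m}$$
is a finite signed measure on $[0,\infty)$, and $\gamma_i^-*w=\delta_0$.

For $f\in\mathcal B_+$, apply (5) to $w*f\in\mathcal B_+$. By (P) and (2), the $(i,j)$ entry reads
$$\Lambda_{ij}(w*f)=\Pi^+_{ij}(f')-\sum_k\Pi^+_{kj}(\alpha_{ik}*w*f).$$
In other words,
$$\Pi^+_{ij}(f')=\eta(f),\qquad\text{where}\quad \eta=\Big(\Lambda_{ij}+\sum_k\Pi^+_{kj}\ominus\alpha_{ik}\Big)\ominus w\quad\text{on }(0,\infty). \tag{7}$$
If $\nu$ is a finite signed measure on $[0,\infty)$, then $|\mu\ominus\nu|(a,\infty)\le|\mu|(a,\infty)\,|\nu|(\mathbb R)$. Hence $\eta$ is well defined and has finite total variation on each $(a,\infty)$, $a>0$.

Taking $f$ to be a step in (7) gives $\Pi^+_{ij}(\varphi)=\int\varphi(x)\,\overline\eta(x)\,dx$ for every $\varphi\in C_c^\infty(0,\infty)$. So $\Pi^+_{ij}$ has the càdlàg density $\overline\eta$ on $(0,\infty)$. Together with its symmetric counterpart, this proves (C1).

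Since (C1) implies (C1°), equation (6) is now available. It gives $\int\varphi\,\Upsilon\,dx=\Lambda(f)=\int\varphi\,\overline\Lambda\,dx$ for every step $f$. Hence $\Upsilon=\overline\Lambda$ a.e. on $(0,\infty)$. ∎

## 4. At the origin

**Lemma 5.** *Assume (P). Then:*

(a) *$\Psi$ satisfies (M1), with $\Pi_{ii}=\Lambda_{ii}$ and $\sigma_i^2=2d_i^+d_i^-$.*

(b) *$\Psi$ satisfies (M2) if and only if (C2) holds.*

(c) *$\Psi$ satisfies (M2) if and only if (C2°) holds.*

Part (c) is needed only for Theorem 2.

*Proof.* (a) Let $g\in\mathcal B$ with $g(0)=g'(0)=0$, and split it as $g\kappa_\varepsilon+g(1-\kappa_\varepsilon)$. Lemma 3(b) applies to the first part and (P) to the second, so
$$T_{ii}(g)=d_i^+d_i^-\,g''(0)+\lim_{\varepsilon\downarrow0}\Lambda_{ii}\big(g(1-\kappa_\varepsilon)\big).$$
For $g(x)=x^2/(1+x^2)$, Fatou's lemma shows that $\Lambda_{ii}$ integrates $1\wedge x^2$. By dominated convergence, the limit therefore equals $\Lambda_{ii}(g)$ for every $g$ as above. The choice $g=e_\theta-1-\mathrm i\theta\sin$ yields
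$$\Psi_{ii}(\theta)=\Psi_{ii}(0)+\mathrm i\theta\,T_{ii}(\sin)-d_i^+d_i^-\theta^2+\int\big(e^{\mathrm i\theta x}-1-\mathrm i\theta\sin x\big)\,\Lambda_{ii}(dx).$$
Since $\Psi_{ii}(0)$ and $T_{ii}(\sin)$ are real, this is (M1).

(b) Fix $i\ne j$. By Lemma 3(a), (M2) for this entry says exactly that $T_{ij}$ is a finite positive measure.

Let $\mathcal B_1=\{f\in\mathcal B:f'\in L^1\}$. This space is preserved by reflections, translations and convolution with finite measures. For $f\in\mathcal B_1$, Fubini gives
$$A^\pm_{kk}(f)=\Psi^\pm_{kk}(0)f(0)+\chi_k^\pm(f').$$
In particular, $(Gf)_{ii}=-\Psi^-_{ii}(0)f+\chi_i^-*f'$, while $(Gf)_{ik}=-N_{ik}*f$ for $k\ne i$. Apply $A^+_{kj}$, which equals $\Pi^+_{kj}$ unless $k=j$, and sum over $k$. The result is
$$T_{ij}(f)=\rho_{ij}(f)+\vartheta_{ij}(f'),\qquad f\in\mathcal B_1. \tag{8}$$
Also, for any finite signed measure $\nu$ with $\nu(\mathbb R)=0$, Fubini gives
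$$\nu(f)=-\int f'(x)\,\nu(-\infty,x]\,dx,\qquad f\in\mathcal B_1. \tag{9}$$

Suppose (C2) holds. By (8), (9) and Lemma 3(a), $T_{ij}$ is the finite signed measure $\rho_{ij}-\nu_{ij}$. It is positive off $0$ by (P), and its mass at $0$ is nonnegative by (C2). So (M2) holds.

Conversely, suppose that $T_{ij}=\Pi_{ij}$ is a finite positive measure, and put $\nu_{ij}=\rho_{ij}-\Pi_{ij}$. Then $\nu_{ij}(\{0\})\le\rho_{ij}(\{0\})$, and (8) reads $\nu_{ij}(f)=-\vartheta_{ij}(f')$. Taking $f=1$ gives $\nu_{ij}(\mathbb R)=0$. Letting $f'$ range over $C_c^\infty(\mathbb R)$ and using (9) gives $\vartheta_{ij}(dx)=\nu_{ij}(-\infty,x]\,dx$. So (C2) holds.

(c) Fix $i\ne j$. By Lemma 4(b), the total mass of $\Lambda_{ij}$ is $\lambda=\Upsilon_{ij}(0-)+\Upsilon_{ij}(0+)$. It is finite under (C2°). It is also finite under (M2), since $\Lambda_{ij}$ is then the restriction of $\Pi_{ij}$ to $\mathbb R\setminus\{0\}$. So we may assume $\lambda<\infty$.

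Split $g=e_\theta-1$ as in (a). Since $T_{ij}$ has order $1$, Lemma 3(b) and (P) give
$$\Psi_{ij}(\theta)=\mathrm i\theta\,b_{ij}+\big(\Psi_{ij}(0)-\lambda\big)+\int e^{\mathrm i\theta x}\,\Lambda_{ij}(dx).$$
This is bounded only if $b_{ij}=0$, in which case it is the Fourier transform of $(\Psi_{ij}(0)-\lambda)\delta_0+\Lambda_{ij}$. Thus (M2) holds for this entry if and only if $b_{ij}=0$ and $\lambda\le\Psi_{ij}(0)$. By (4), this is (C2°). ∎

## 5. Proof of Theorems 1 and 2

By definition, the subordinators are $\pi$-friends if and only if $\Psi$ satisfies (M1), (M2) and (C3).

**Sufficiency.** The conditions of either theorem imply (C1°) and (Mon), so Lemma 4(a) gives (P). Lemma 5(a) then gives (M1), and Lemma 5(b) or 5(c) gives (M2). Since (C3) is assumed, the subordinators are $\pi$-friends.

**Necessity.** Suppose they are $\pi$-friends, and let $\Pi$ be the Lévy measure matrix of the bonding MAP. By Lemma 3(a), $T_{ij}=\Pi_{ij}$ for $i\ne j$. On the diagonal, consider
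$$L_i(f)=c_if(0)+a_if'(0)+\tfrac12\sigma_i^2f''(0)+\int\big(f(x)-f(0)-f'(0)\sin x\big)\,\Pi_{ii}(dx).$$
This is a functional of order $2$. Indeed, $\Pi_{ii}$ integrates $1\wedge x^2$, and for $|x|\le1$ the integrand equals
$$x^2\int_0^1(1-t)f''(tx)\,dt+f'(0)(x-\sin x).$$
As $L_i(e_\theta)=\Psi_{ii}(\theta)=T_{ii}(e_\theta)$, Lemma 3(a) gives $T_{ii}=L_i$.

Hence (P) holds, with $\Lambda$ the restriction of $\Pi$ to $\mathbb R\setminus\{0\}$. Lemma 4(b) gives (C1), (C1°), (Mon) and the équations amicales (1). Lemma 5 gives (C2) and (C2°). Condition (C3) is part of the definition of friendship. ∎

## 6. Two remarks

**The measure $\eta$.** For friends, (7) shows that the off-diagonal densities in (C1) are also tails of signed measures. It also gives
$$|\eta|(a,\infty)\le C\Big(\overline\Pi_{ij}(a)+\sum_k\overline\Pi{}^+_{kj}(a)\Big)$$
with $C$ independent of $a>0$. Multiplying by $2a$ and integrating over $(0,1)$ shows that $|\eta|$ integrates $1\wedge x^2$. Theorem 1 therefore remains true if these properties are added to (C1).

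**Neither half of (C2°) can be dropped.** Take $\pi$ uniform, and take subordinators with no jumps of positive size and with $\Psi^\pm(0)=Q$, a symmetric generator matrix. Then $\Upsilon=0$ and $\Psi(0)=-Q^2$, so (C1°), (C3) and (Mon) hold.

* For $n=2$, $q_{12}=1$, $D^+=I$ and $D^-=2I$, only the equation in (C2°) fails.
* For $n=3$, $q_{12}=q_{23}=1$, $q_{13}=0$ and $D^\pm=I$, only the inequality fails, because $\Psi_{13}(0)=-1$.
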